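\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\PX}{\mathrm{PX}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\def\cent#1#2{{\bf C}_{#1}(#2)}

\begin{document}

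\title[Semiregular subgroups and cubic graphs]{Sharp bounds for semiregular groups of automorphisms of cubic vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B25, Secondary 05E18}
\keywords{semiregular subgroup, normal quotient, cubic graph, orthogonal group}

\begin{abstract}
We prove that a vertex-transitive group of automorphisms of a connected cubic graph of order $n$ has a semiregular subgroup of order at least $75^{\frac14\sqrt{\log_2 n}}/(\log_2 n)^C$, for an absolute constant $C$. Apart from the value of $C$, this is best possible, even for the full automorphism group. In particular, the polynomial lower bound conjectured by Morris, Spiga and Verret is false. We show that a polynomial bound does hold when the group is arc-transitive or soluble.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs and groups are finite and logarithms are to base $2$. For a permutation group $G$, let $\sigma(G)$ be the largest order of a semiregular subgroup of $G$. We are interested in how small $\sigma(G)$ can be when $G$ is a vertex-transitive group of automorphisms of a connected cubic graph of order $n$.

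A natural approach is to pass to normal quotients for as long as the graph remains cubic, and then to examine the abelian normal subgroups of the resulting group. This is the abelian normal quotient method, as developed by Morris, Spiga and Verret~\cite{MSV}. One of its base cases is covered by the following result. (We use the numbering of the first arXiv version of~\cite{MSV}. The split Praeger--Xu graphs are defined there, and we need only the properties listed here.)

\begin{theorem}[{\cite[Theorem~1.2, Lemma~2.6 and Corollary~2.7]{MSV}}]\label{thm:MSV}
Suppose that $G$ is a vertex-transitive group of automorphisms of a connected cubic graph $\Gamma$ of order $n>64$, and that some abelian normal subgroup of $G$ fails to be semiregular. Then $\Gamma$ is a split Praeger--Xu graph $\mathrm{S}(\PX(2,r,s))$ with $r\geq5$. Here $n=2^{s+1}r$ and $\Aut(\Gamma)=\ZZ_2^r\rtimes\D_r$, where $\ZZ_2^r$ has $2r$ orbits of size $2^s$, permuted regularly by the dihedral group $\D_r$ of order $2r$. Moreover, $\sigma(G)\geq r$.
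\end{theorem}

From this they deduced that $\sigma(G)$ tends to infinity with $n$~\cite[Theorem~1.3]{MSV}, which answered~\cite[Problem~6.3]{CGJKKMN}. In~\cite[Remark~1.4]{MSV} they note that their argument gives the lower bound $\log\log n$, quote the upper bound $n^{1/3}$, for infinitely many $n$, from~\cite{CSS}, and conjecture that $\sigma(G)$ is always at least a fixed positive power of $n$. We know of no later improvement of either bound. Cyclic subgroups behave differently: Spiga~\cite{Spiga} constructed arbitrarily large cubic vertex-transitive graphs whose semiregular automorphisms have order at most $6$, and Barbieri, Grazian and Spiga~\cite{BGS} showed that $6$ cannot be lowered.

It turns out that the true rate of growth is neither logarithmic nor polynomial. Put
\[
\lambda=5\sqrt3,\qquad c=\tfrac12\log\lambda=1.557\ldots,\qquad \Phi(n)=2^{c\sqrt{\log n}}=75^{\frac14\sqrt{\log n}}.
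\]

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that $\sigma(G)\geq\Phi(n)/(\log n)^C$ whenever $\Gamma$ is a connected cubic $G$-vertex-transitive graph of order $n$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every even $m\geq12$, there is a connected cubic vertex-transitive graph $\Gamma_m$ whose order $n$ satisfies $2m-1\leq\sqrt{\log n}\leq 2m$ and for which $\sigma(\Aut(\Gamma_m))\leq12\,\Phi(n)$. If $m+1$ is a power of $3$, then $\sigma(\Aut(\Gamma_m))\leq12\,\Phi(n)/(\log n)^\varepsilon$, where $\varepsilon>0$ is an absolute constant.
\end{theorem}

Theorem~\ref{thm:upper} disproves the conjecture of~\cite{MSV}. It also shows that both the number $75$ and the presence of a power of $\log n$ in Theorem~\ref{thm:lower} are forced. Let $f(n)$ be the minimum of $\sigma(G)$ over all connected cubic $G$-vertex-transitive graphs of order at least $n$. This is the largest nondecreasing function for which~\cite[Theorem~1.3]{MSV} holds.

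\begin{corollary}\label{cor:main}
We have $\log f(n)=\frac14\log(75)\sqrt{\log n}+O(\log\log n)$, and the error term is not $o(\log\log n)$. The same is true if the minimum is taken only over full automorphism groups.
\end{corollary}

The graphs $\Gamma_m$ are coset graphs of $\Or^+_{2m}(4)$, a group of order roughly $2^{4m^2}$. We arrange for the vertex-stabiliser to meet every conjugacy class of involutions of $\Omega^+_{2m}(4)$, so that the semiregular subgroups of $\Omega^+_{2m}(4)$ have odd order. The largest subgroups of odd order have about $\lambda^m$ elements, and the proof of Theorem~\ref{thm:lower} shows that no family of simple groups does worse.

These examples are neither soluble nor arc-transitive, and under either hypothesis the conjecture is true.

\begin{theorem}\label{thm:poly}
Let $\Gamma$ be a connected cubic $G$-vertex-transitive graph of order $n$. If $G$ is soluble, then $\sigma(G)\geq n^{1/3}/4$. If $G$ is arc-transitive, then $\sigma(G)\geq\delta n^\delta$, where $\delta>0$ is an absolute constant.
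\end{theorem}

We do not determine the best values of $C$, $\varepsilon$ and $\delta$. All of these results depend on the Classification of Finite Simple Groups.

\begin{remark}
One cannot replace ``cubic'' by ``of bounded valency'' in Theorem~\ref{thm:lower}, as the following example in the spirit of~\cite{CGJKKMN} shows. Let $r\geq4$ be a power of $2$ and let $\theta$ generate $\FF_9^*$. In a cycle of length $r$, replace each vertex by a copy of the set of $12$ lines of the affine plane $\FF_9$ over $\FF_3$, and each edge by a complete bipartite graph. The resulting $24$-valent graph admits a vertex-transitive group $\FF_9^r\rtimes\langle g\rangle$, where $g$ rotates the cycle and $g^r$ acts as $\theta$ on every copy. An element of prime order acts on each copy as a map $x\mapsto\pm x+t$ and hence fixes a line. Thus this group has no nontrivial semiregular subgroup.
\end{remark}

We now fix notation and recall two standard facts. A graph $\Gamma$ is $G$-vertex-transitive if $G\leq\Aut(\Gamma)$ is transitive on its vertices. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$ and $G_v$ for its stabiliser. For $N\trianglelefteq G$, the vertices of the normal quotient $\Gamma/N$ are the $N$-orbits $v^N$, two distinct orbits being adjacent when some edge of $\Gamma$ joins them. Constants implied by $O(\cdot)$ are absolute.

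Let $\Gamma$ be connected, cubic and $G$-vertex-transitive. First, if $G$ is arc-transitive then $|G_v|$ divides $48$, by Tutte's theorem~\cite{Tutte}; otherwise $G_v$ is a $2$-group, by connectivity. So subgroups of order coprime to $6$ are always semiregular, and in the second case so are all subgroups of odd order. Secondly, suppose that $\Gamma/N$ is cubic. An element that fixes a vertex and all the $N$-orbits then fixes the neighbours of that vertex, and is therefore trivial. Hence $N$ is semiregular and is the kernel of the action of $G$ on $\Gamma/N$. Preimages of semiregular subgroups of $G/N$ are thus semiregular, which gives
\begin{equation}\label{eq:lift}
\sigma(G)\geq|N|\,\sigma(G/N).
\end{equation}

Section~\ref{sec:odd} contains upper and lower bounds for subgroups of odd order. In Section~\ref{sec:graphs} we construct the graphs $\Gamma_m$ and prove Theorem~\ref{thm:upper}. Theorems~\ref{thm:lower} and~\ref{thm:poly} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:last}.

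\section{Subgroups of odd order}\label{sec:odd}

We begin by bounding the subgroups of odd order of $\Sp_{2m}(4)$. The induction follows the usual pattern for bounding soluble linear groups, as in~\cite[Section~3]{MW}, but keeps track of self-duality. We use freely that groups of odd order are soluble. For a positive integer $t$, let $t'$ be the largest divisor of $t$ coprime to $3$.

\begin{lemma}\label{lem:prim}
There is a constant $\rho$ with $1<\rho\leq\lambda/8$ such that every primitive permutation group $R$ of odd order and degree $t>1$ satisfies $|R|\leq3^{(t-1)/2}\rho^{1-t'}$.
\end{lemma}

\begin{proof}
As $R$ is soluble, $t$ is a power of a prime $p$ and $R$ is affine. By a theorem of Dixon~\cite{Dixon}, a permutation group of odd order and degree $t$ has order at most $3^{(t-1)/2}$. This deals with $p=3$. If $p\neq3$, then $t'=t$ and $|R|\leq t^{1+\log t}$. For all but finitely many $t$, this is at most $(8/5)^{t-1}=3^{(t-1)/2}(\lambda/8)^{1-t}$. For the remaining values of $t$, Dixon's inequality is strict because $p$ divides $|R|$, so it suffices to take $\rho$ close enough to $1$.
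\end{proof}

Fix such a $\rho$. For an irreducible module $V$ over $\FF_4$, let $w(V)=\frac12\dim V$ if $V$ is self-dual, and let $w(V)=\dim V$ otherwise.

\begin{lemma}\label{lem:irr}
Let $H\neq1$ have odd order, let $V$ be a faithful irreducible $\FF_4H$-module and let $w=w(V)$. Then $w$ is an integer and $\sqrt3\,|H|\leq\lambda^w\rho^{1-w'}$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. Suppose first that the restriction of $V$ to some normal subgroup has homogeneous components $U_1,\ldots,U_k$ with $k>1$. Let $L$ be a maximal subgroup of $H$ containing the stabiliser of $U_1$, let $t=|H:L|$ and let $W$ be the sum of the components in the $L$-orbit of $U_1$. By Clifford's theorem, $V$ is induced from the irreducible $L$-module $W$. The group $\bar L$ induced by $L$ on $W$ is nontrivial, since otherwise $V$ would be a permutation module.

If $W$ is self-dual then so is $V$. Conversely, suppose that $V$ is self-dual. Duality then permutes the isomorphism types of the $U_i$, and it commutes with the transitive action of $H$ on them. As $k$ is odd, it fixes one type, and hence all of them. An isomorphism $V\to V^*=\bigoplus U_i^*$ therefore maps each $U_i$ to $U_i^*$, and so $W\cong W^*$. Thus $w=tw_0$ in all cases, where $w_0=w(W)$.

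Now $H$ embeds in $\bar L\wr R$ with $R$ primitive of odd order and degree $t$. By induction and Lemma~\ref{lem:prim},
\[
\sqrt3\,|H|\leq\bigl(\sqrt3\,|\bar L|\bigr)^t\rho^{1-t'}\leq\lambda^w\rho^{t(1-w_0')+1-t'}\leq\lambda^w\rho^{1-t'w_0'}=\lambda^w\rho^{1-w'}.
\]

We may therefore assume that $V$ is homogeneous for every normal subgroup of $H$. Let $F$ be the Fitting subgroup of $H$, let $U$ be the centre of $F$, let $A=\cent HU$ and let $a$ be the dimension of an irreducible $U$-submodule of $V$. As $|H|$ is odd, the following holds by~\cite[Corollaries~1.10 and~2.6]{MW}. The group $U$ is cyclic and nontrivial, $|F:U|=e^2$ with $e=\prod p_i^{n_i}$ for some primes $p_i$, the group $A/F$ embeds in $\prod\Sp_{2n_i}(p_i)$, and $ae$ divides $\dim V$.

The eigenvalues on $V$ of a generator of $U$ are $\zeta,\zeta^4,\ldots,\zeta^{4^{a-1}}$, where $\zeta$ has order $|U|$ and $a$ is the order of $4$ modulo $|U|$. Hence $H/A$ acts on $U$ by powers of $u\mapsto u^4$, and $|H:A|$ divides $a$. If $V$ is not self-dual, put $b=a$. If $V$ is self-dual, then $\zeta^{-1}$ is one of these eigenvalues. In this case $a=2b$ for an integer $b$, the order of $U$ divides $4^b+1$, and the odd number $|H:A|$ divides $b$. In both cases $w$ is a multiple of $be$ and
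\[
|H:A|\,|U|\leq b(4^b+1)\leq5\cdot8^{b-1}.
\]

Next we check that $e^2|A:F|\leq8^{e-1}$. This is clear for $e=1$. For $e=3$, the odd number $|A:F|$ divides $|\Sp_2(3)|=24$, so the left-hand side is at most $27$. For $e\in\{5,7\}$, it is at most $e^5<8^{e-1}$. For $e\geq9$, the inequality $|\Sp_{2k}(p)|<p^{k(2k+1)}$ shows that it is at most $e^{3+2\log_3e}$. This is less than $8^{e-1}$, because $9^7<8^8$ and the derivative of $(3+2\log_3x)\ln x$ is at most $11/9<\ln8$ for $x\geq9$.

Altogether $|H|\leq5\cdot8^{b+e-2}\leq5\cdot8^{w-1}$, and so $\sqrt3\,|H|\leq\lambda^w(\lambda/8)^{1-w}\leq\lambda^w\rho^{1-w'}$.
\end{proof}

Let $s_3(m)$ be the sum of the digits of $m$ in base $3$. This is the least number of powers of $3$ with sum $m$.

\begin{proposition}\label{prop:Sp}
A subgroup of odd order of $\Sp_{2m}(4)$ has order at most $\lambda^m\rho^{-s_3(m)}$.
\end{proposition}

\begin{proof}
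Let $H$ be such a subgroup. The natural module is self-dual and completely reducible for $H$. Let $V_1,\ldots,V_k$ represent its nontrivial irreducible constituents up to isomorphism and duality, and let $w_i=w(V_i)$. Then $H$ is faithful on $\bigoplus V_i$, and $m_0=m-\sum w_i$ is a nonnegative integer. Since $\rho\leq\sqrt3\leq\lambda$, Lemma~\ref{lem:irr} gives
\[
|H|\leq\prod_i\lambda^{w_i}\rho^{-w_i'}\leq\lambda^m\rho^{-(m_0+\sum w_i')}.
\]
The result follows, because $m$ is a sum of $m_0+\sum w_i'$ powers of $3$.
\end{proof}

We turn to lower bounds, referring to~\cite{KL} for standard facts about simple groups. Say that a simple group of Lie type has \emph{large rank} if it is a classical group whose natural module has dimension at least $17$, and \emph{small rank} otherwise.

\begin{lemma}\label{lem:small}
A simple group $T$ of Lie type of small rank has a subgroup of order coprime to $6$ and at least $|T|^{1/256}/4$.
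\end{lemma}

\begin{proof}
Let $q=p^\kappa$ be the usual field parameter of $T$, so that $|T|\leq q^{256}$. We may assume that $q>4$. If $p\geq5$, take a Sylow $p$-subgroup. A Suzuki group has a cyclic subgroup of order $q-1$, which is coprime to $6$. In all other cases $\PSL_2(q)$ is a section of $T$, so $T$ has elements of orders $(q\pm1)/\gcd(2,q-1)$. When $p\in\{2,3\}$, one of these two numbers is coprime to $6$, and both are at least $q/4$.
\end{proof}

\begin{proposition}\label{prop:simple}
There is a constant $C_0$ with the following property. If $T$ is a nonabelian simple group and $2^y$ is the largest order of a subgroup of odd order of $T$, then
\[
c^2\log|\Aut(T)|\leq y^2+C_0\,y\log y.
\]
\end{proposition}

\begin{proof}
By Burnside's theorem $y\geq\log5>2$, so we may ignore finitely many groups. It is enough to prove that
\begin{equation}\label{eq:simple}
y\geq c\sqrt{\log|T|}-O(\log\log|T|).
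\end{equation}
Indeed, \eqref{eq:simple} implies that $\log\log|T|=O(\log y)$, and hence that $c^2\log|T|\leq y^2+O(y\log y)$, while $|\Out(T)|=O(\log|T|)$.

Let $R_j$ be a Sylow $3$-subgroup of $\Sym(j)$. Then $|R_j|=3^{(j-s_3(j))/2}\geq3^{j/2}/(3j)$, which gives~\eqref{eq:simple} for alternating groups. Groups of small rank are covered by Lemma~\ref{lem:small}. A classical group in odd characteristic $p$ has a Sylow $p$-subgroup of order at least $|T|^{1/3}$.

So let $T$ be classical of dimension $d\geq17$, with field parameter $q=2^\kappa$. Put $k=d$ and $\beta=\sqrt\kappa$ if $T$ is linear or unitary, and put $k=d/2$ and $\beta=\sqrt{2\kappa}$ otherwise. The order formulae give $\sqrt{\log|T|}\leq\beta(k+1)$. The corresponding quasisimple matrix group, whose centre has order at most $d$, has the following subgroup of odd order.
\[
\begin{array}{l|l|l}
T&\text{subgroup}&\alpha\\ \hline
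\PSL_d(2)&(\ZZ_7\rtimes\ZZ_3)\wr R_{\lfloor k/3\rfloor}&\frac13\log(21\sqrt3)\\
\PSL_d(q),\ q\geq4&\ZZ_{q-1}\wr R_{k-1}&\log((q-1)\sqrt3)\\
\PSU_d(q)&\ZZ_{q+1}\wr R_{k-1}&\log((q+1)\sqrt3)\\
\Sp_d(q),\ \Omega^\pm_d(q)&\ZZ_{q+1}\wr R_{k-1}&\log((q+1)\sqrt3)
\end{array}
\]
The first row uses $\ZZ_7\rtimes\ZZ_3\leq\GL_3(2)$. The next two use monomial matrices, with the last coordinate correcting the determinant. The last uses $k-1$ mutually perpendicular anisotropic planes, together with $\Or_d^\pm(q)\leq\Sp_d(q)$. In each case, with $\alpha$ as in the table,
\[
y\geq\alpha(k-2)-O(\log k).
\]

We claim that $\alpha/\beta\geq c$. In the first row the ratio is $1.728\ldots$. In the next two rows it is at least $\log(3\sqrt3)/\sqrt2=1.680\ldots$ if $\kappa\leq2$, and at least $\sqrt\kappa\geq\sqrt3$ if $\kappa\geq3$. In the last row, for $\kappa=1,2,3,4$, it is respectively
\[
1.680\ldots,\qquad c,\qquad1.617\ldots,\qquad1.725\ldots,
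\]
and for $\kappa\geq5$ it is at least $\sqrt{\kappa/2}>1.58$. This proves the claim, and also shows that $\alpha/\beta\to\infty$ as $\kappa\to\infty$.

If $\alpha\geq2c\beta$, then $\alpha(k-2)\geq c\beta(k+1)$. Otherwise $\kappa$ is bounded and $\alpha(k-2)\geq c\beta(k+1)-O(1)$. As $k\leq\log|T|$, we obtain~\eqref{eq:simple} in both cases.
\end{proof}

\section{Orthogonal groups and their coset graphs}\label{sec:graphs}

The stabiliser of a vertex in a cubic graph that is not arc-transitive is generated by consecutive members of a sequence of conjugate involutions. This structure was analysed by Djokovi\'c~\cite{Djokovic} and, for $4$-valent half-arc-transitive graphs, by Maru\v si\v c and Nedela~\cite{MN}. We realise it using root elements of an orthogonal group.

Fix $m=2\ell$ with $\ell\geq6$. Let $V$ be a vector space over $\FF_4=\{0,1,\omega,\omega^2\}$ with basis $\{e_i\mid i\in\ZZ_{2m}\}$ and quadratic form $\sum\xi_ie_i\mapsto\sum_{i=0}^{m-1}\xi_i\xi_{i+m}$. In the associated bilinear form, $(e_i,e_j)$ is $1$ if $j=i+m$ and $0$ otherwise. Let $G=\Or^+_{2m}(4)$ be the isometry group, acting on the right. Its simple subgroup $T=\Omega^+_{2m}(4)$ of index $2$ consists of the $x\in G$ for which $x-1$ has even rank.

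For perpendicular singular vectors $u$ and $w$, define $\tau(u,w)\in T$ by
\[
\tau(u,w)\colon y\mapsto y+(y,u)w+(y,w)u.
\]
Then $\tau(u,w)^2=1$ and $\tau(u,w)^x=\tau(ux,wx)$ for $x\in G$. Also, $\tau(u,w)$ is additive in $w$ as long as all the vectors involved lie in one totally singular subspace. Suppose that $u_1,w_1,u_2,w_2$ are singular and pairwise perpendicular, except possibly for the pair $w_1,u_2$. Then $\tau(u_2,w_2)$ fixes $u_1$ and maps $w_1$ to $w_1+(w_1,u_2)w_2$, so
\begin{equation}\label{eq:comm}
[\tau(u_1,w_1),\tau(u_2,w_2)]=\tau(u_1,(w_1,u_2)w_2).
\end{equation}
For $i\not\equiv j\pmod m$ and $\xi\in\FF_4$, let $r_{i,j}(\xi)=r_{j,i}(\xi)=\tau(\xi e_i,e_j)$. These are the root elements of the Chevalley group $T$, and they generate it~\cite[Section~11.3]{Carter}. By~\eqref{eq:comm}, if $i,j,k$ are distinct modulo $m$, then
\begin{equation}\label{eq:root}
[r_{i,j}(\xi),r_{j+m,k}(\eta)]=r_{i,k}(\xi\eta).
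\end{equation}

\begin{construction}\label{cons}
Let $a,b_0\in G$ be given by $e_ia=e_{2\ell-i}$ and $e_ib_0=e_{2\ell+1-i}$. Put
\[
x_i=r_{i,i+\ell}(1),\qquad z=r_{\ell,\ell+1}(\omega),\qquad b=b_0z,\qquad E=\langle x_0,x_1,\ldots,x_\ell\rangle.
\]
\end{construction}

As $b_0$ interchanges $e_\ell$ and $e_{\ell+1}$, it commutes with $z$. Hence both $a$ and $b$ are involutions. The only basis vectors moved by $z$ are $e_{3\ell}$ and $e_{3\ell+1}$, and therefore
\begin{equation}\label{eq:z}
x_i^z=x_i\quad\text{for } i\notin\{2\ell,2\ell+1,3\ell,3\ell+1\}.
\end{equation}
In particular, $x_i^a=x_{\ell-i}$ and $x_i^b=x_{\ell+1-i}$ for $0\leq i\leq\ell$. Thus $E^a=E$ and $\langle x_1,\ldots,x_\ell\rangle\leq E\cap E^b$.

\begin{lemma}\label{lem:classes}
The group $E$ is elementary abelian of order at least $2^\ell$, and every involution of $T$ is conjugate in $G$ to an element of $E$.
\end{lemma}

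\begin{proof}
Call an involution $x\in G$ \emph{alternating} if $(y,yx)=0$ for all $y\in V$. By~\cite[Sections~7 and~8]{AS}, the $G$-class of an involution $x\in T$ is determined by the rank of $x-1$, which is $2j$ for some $1\leq j\leq\ell$, and by whether or not $x$ is alternating.

Let $V_i=\langle e_i,e_{i+\ell},e_{i+2\ell},e_{i+3\ell}\rangle$, so that $V=V_1\perp\cdots\perp V_\ell$ and $V_0=V_\ell$. The involution $x_i$ is trivial on $V_i^\perp$, and it is alternating of rank $2$. Both $x_0x_\ell$ and $x_\ell x_0$ act on $V_\ell$ by
\[
e_0\mapsto e_0+e_\ell,\quad e_\ell\mapsto e_\ell,\quad e_{2\ell}\mapsto e_{2\ell}+e_\ell,\quad e_{3\ell}\mapsto e_0+e_\ell+e_{2\ell}+e_{3\ell}.
\]
The first assertion follows. Moreover, $x_0x_\ell$ has rank $2$, and it is not alternating because $(e_{3\ell},e_{3\ell}x_0x_\ell)=1$. Hence, for $1\leq j\leq\ell$, the involutions $x_1\cdots x_j$ and $x_0x_\ell\,x_1\cdots x_{j-1}$ both have rank $2j$, and only the first is alternating.
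\end{proof}

\begin{lemma}\label{lem:gen}
We have $\langle E,a,b\rangle=G$.
\end{lemma}

\begin{proof}
Let $X=\langle E,a,b\rangle$, let $h=ab_0$ and let $g=ab=hz$. Then $e_ih=e_{i+1}$, so $x_i^g=x_{i+1}^z$. By~\eqref{eq:z}, we have $x_i^g=x_{i+1}$ for $1-\ell\leq i\leq2\ell-2$. Hence $x_i\in X$ for $1-\ell\leq i\leq2\ell-1$. The group $X$ also contains
\[
x_{2\ell-1}^g=x_{2\ell}^z=\tau(e_{2\ell},e_{3\ell}+\omega e_{\ell+1}).
\]
By~\eqref{eq:comm}, the commutator of this element with $x_{1-\ell}=\tau(e_{3\ell+1},e_1)$ is $r_{2\ell,1}(\omega)$. By~\eqref{eq:root},
\[
[r_{1,2\ell}(\omega),x_0]=r_{1,\ell}(\omega)\qquad\text{and}\qquad[r_{\ell,1}(\omega),x_{\ell+1}]=r_{\ell,\ell+1}(\omega)=z.
\]
Thus $z\in X$, and therefore $h\in X$.

For $d\in\ZZ_{2m}\setminus\{0,m\}$, let $B_d=\{\xi\in\FF_4\mid r_{i,i+m+d}(\xi)\in X\}$. This is an additive group, and it does not depend on $i$ because $h\in X$. We have $B_{-d}=B_d$. By~\eqref{eq:root}, we also have $B_dB_k\subseteq B_{d+k}$ whenever all three sets are defined. Since $r_{m,1}(\omega)\in X$, we have $\omega\in B_1$. Hence $\omega^2\in B_2$ and $1\in B_2B_{-1}\subseteq B_1$, so $B_1=\FF_4$. By induction, $B_{\pm d}=\FF_4$ for $1\leq d\leq m-1$. So $X$ contains all the root elements and $T\leq X$. Finally, $a-1$ has odd rank $m-1$, and hence $X=G$.
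\end{proof}

\begin{definition}\label{def:graph}
A $2$-subgroup $P$ of $G$ is \emph{admissible} if
\[
E\leq P,\qquad P^a=P\qquad\text{and}\qquad|P:P\cap P^b|=2.
\]
By Lemma~\ref{lem:gen}, $b$ does not normalise $E$, so $E$ is admissible. Fix an admissible subgroup $P$ of largest order. The graph $\Gamma_m$ has as its vertices the right cosets of $P$ in $G$, with $Px$ adjacent to $Py$ when $yx^{-1}\in PaP\cup PbP$.
\end{definition}

Note that $a\notin P$, for otherwise the nontrivial $2$-group $P\cap P^b$ would be normal in $\langle P,b\rangle=G$. The neighbours of the vertex $P$ are therefore $Pa$, which is fixed by $P$, and the two cosets in $PbP$, which are interchanged by $P$. Thus $\Gamma_m$ is cubic. It is connected by Lemma~\ref{lem:gen}, and $G$ acts faithfully and vertex-transitively on it.

Choosing $P$ as large as possible will give us control of $\Aut(\Gamma_m)$. We first check that the choice has little effect on the order of the graph. The chain of subgroups in the next proof is the one familiar from~\cite{Djokovic,MN}.

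\begin{lemma}\label{lem:order}
We have $|P|\leq2^{2m-1}$. The order $n$ of $\Gamma_m$ satisfies $2m-1\leq\sqrt{\log n}\leq2m$.
\end{lemma}

\begin{proof}
Let $g=ab$, so that $P^g=P^b$, and let $P_j=P\cap P^g\cap\cdots\cap P^{g^j}$. Then $P_{j+1}=P_j\cap P_j^g$ and $|P_j:P_{j+1}|\leq2$. Let $t\geq1$ be least with $P_t=P_{t+1}$, that is, with $P_t^g=P_t$. For $1\leq j<t$, the groups $P_j$ and $P_j^{g^{-1}}$ are distinct subgroups of index $2$ in $P_{j-1}$, so they generate it. By induction,
\begin{equation}\label{eq:closure}
P\leq\langle P_j^{g^i}\mid i\in\ZZ\rangle\qquad\text{for }0\leq j<t.
\end{equation}
The group $P_t$ is normalised by $g$ and by $P_{t-1}$, and hence by $P$. It is also equal to $\bigcap_{i\in\ZZ}P^{g^i}$, so it is normalised by $a$, which normalises $P$ and inverts $g$. Thus $P_t$ is a normal $2$-subgroup of $G$. It follows that $P_t=1$ and $|P|=2^t$.

Let $W_j$ be the fixed space of $P_j$ on $V$. Then $0\neq W_0\leq W_1\leq\cdots\leq W_t=V$. Suppose that $W_j=W_{j+1}$ for some $j<t$. Since $P_{j+1}\leq P_j^g$, we have $W_jg\leq W_{j+1}=W_j$. So $W_j$ is $g$-invariant, and~\eqref{eq:closure} gives $W_j=W_0$. Now $W_0$ is a proper nonzero subspace that is invariant under $\langle P,a,g\rangle=G$, which is absurd. The chain is therefore strictly increasing, and $t\leq2m-1$.

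The order formula for $G$ gives $4m^2-2m\leq\log|G|\leq4m^2-2m+1$. As $n=|G:P|$, we get $(2m-1)^2\leq\log n\leq4m^2$.
\end{proof}

\begin{lemma}\label{lem:aut}
The group $T$ is normal in $\Aut(\Gamma_m)$ and has index at most $4$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Gamma_m$, let $A=\Aut(\Gamma)$ and let $v$ be the vertex $P$. Since $|A_v|\geq|E|>48$, Tutte's theorem shows that $A$ is not arc-transitive. So $A_v$ is a $2$-group and $|A:G|=|A_v:P|$ is a power of $2$.

Suppose that $A$ has a normal $2$-subgroup $N\neq1$. If $\Gamma/N$ has valency at most $2$, then its automorphism group is soluble, so $T$ fixes every $N$-orbit. Then $N$ has at most two orbits and $|G:P|$ is a power of $2$, which is false. Hence $\Gamma/N$ is cubic. The stabiliser $Q$ of $v^N$ in $G$ contains $P$ with index $|v^N|=|N|$, so $Q$ is a $2$-group. The group $P$ fixes the neighbour $(v^a)^N$ of $v^N$ and interchanges the other two neighbours, one of which is $(v^b)^N$. Being a $2$-group, $Q$ has the same orbits on these three vertices. Therefore $Q^a=Q$ and $|Q:Q\cap Q^b|=2$. So $Q$ is admissible, contrary to the choice of $P$.

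Now let $M$ be a minimal normal subgroup of $A$. It is not a $2$-group, and $|M:M\cap G|$ is a power of $2$. So $M\cap G$ is a nontrivial normal subgroup of $G$ and contains $T$. Hence $M$ is nonabelian, it is the only minimal normal subgroup of $A$, and $|M:T|$ is a power of $2$. In the same way, every simple direct factor of $M$ meets $T$ nontrivially and so contains $T$. Thus $M$ is simple.

By Guralnick's theorem~\cite[Theorem~1]{Guralnick}, a proper subgroup of prime power index in a nonabelian simple group is an alternating group, $\mathrm{M}_{10}$, $\mathrm{M}_{22}$, or a parabolic subgroup of a linear group or of $\PSU_4(2)$. As $T$ is none of these, $M=T$. It follows that $A$ embeds in $\Aut(T)$, and $|\Out(T)|=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The bounds on $n$ are given by Lemma~\ref{lem:order}. Let $H$ be a semiregular subgroup of $\Aut(\Gamma_m)$. By Lemma~\ref{lem:classes}, every involution of $T$ fixes a vertex, so $H\cap T$ has odd order. Since $T\leq\Sp_{2m}(4)$, Lemma~\ref{lem:aut} and Proposition~\ref{prop:Sp} give
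\[
|H|\leq4\lambda^m\rho^{-s_3(m)}\leq4\sqrt\lambda\,\Phi(n)\rho^{-s_3(m)}\leq12\,\Phi(n)\rho^{-s_3(m)}.
\]
If $m=3^k-1$, then $s_3(m)=2k$ and $\log n\leq4m^2\leq9^{2k}$. In this case $\rho^{s_3(m)}\geq(\log n)^\varepsilon$ with $\varepsilon=\log_9\rho$.
\end{proof}

\section{Proof of Theorems~\ref{thm:lower} and~\ref{thm:poly}}\label{sec:last}

We prove the two theorems together. The reduction and the division into cases are those of~\cite[Section~3]{MSV}. Case~2 refines an argument given there.

\begin{proof}[Proof of Theorems~\ref{thm:lower} and~\ref{thm:poly}]
Let $\Gamma$ be a connected cubic $G$-vertex-transitive graph of order $n$. Let $N$ be a normal subgroup of $G$ that is maximal subject to $\Gamma/N$ being cubic, and put $\nu=\log|N|$. Solubility and arc-transitivity pass to $G/N$, so by~\eqref{eq:lift} the bounds in Theorem~\ref{thm:poly} lift from $(\Gamma/N,G/N)$ to $(\Gamma,G)$. The bound in Theorem~\ref{thm:lower} also lifts, at the cost of increasing $C$ by $1$, because $\log\log n\geq1$ and
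\[
\nu+c\sqrt{\log n-\nu}\geq c\sqrt{\log n}+\nu-c\sqrt\nu\geq c\sqrt{\log n}-1.
\]
We may therefore assume that $\Gamma/N$ has valency at most $2$ for every nontrivial normal subgroup $N$ of $G$. We may also assume that $n>64$.

There are four cases. In the first two, which cover all soluble groups, we show that $\sigma(G)\geq n^{1/3}/4$. In the third we show that $\sigma(G)\geq\delta n^\delta$. This proves Theorem~\ref{thm:poly}. Both bounds imply the one in Theorem~\ref{thm:lower} for a suitable $C$, and in the fourth case we prove that bound directly.

\medskip
\noindent\textbf{Case 1.} Some abelian normal subgroup of $G$ is not semiregular.
\smallskip

\noindent Apply Theorem~\ref{thm:MSV} and let $B=G\cap\ZZ_2^r$. As $\D_r$ permutes the $2r$ orbits of $\ZZ_2^r$ regularly, $B$ is the stabiliser in $G$ of each of these orbits, and hence is transitive on each of them. Since $B$ is abelian, its vertex-stabilisers can be listed as $B_1,\ldots,B_{2r}$, one for each orbit, and each has index $2^s$ in $B$.

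Let $H$ be a maximal semiregular subgroup of $B$. If some $x\in B$ lay outside $\bigcup_iHB_i$, then $H\cup Hx$ would be a larger semiregular subgroup. Hence $|B|\leq2r|H||B|/2^s$, that is, $|H|\geq n/(4r^2)$. As $\sigma(G)\geq r$ also holds, we obtain $\sigma(G)^3\geq n/4$.

\medskip
\noindent\textbf{Case 2.} All abelian normal subgroups of $G$ are semiregular, and at least one is nontrivial.
\smallskip

\noindent Let $N$ be an abelian minimal normal subgroup and let $r=n/|N|$. If $r\leq2$, then $\sigma(G)\geq n/2$. Otherwise $\Gamma/N$ is a cycle of length $r$; let $K$ be the kernel of the action of $G$ on it. A regular abelian group is self-centralising in the symmetric group, so $\cent KN$ induces the same group as $N$ on each $N$-orbit. Thus $\cent KN$ is abelian and normal in $G$, and hence semiregular. It has the same orbits as $N$, so $\cent KN=N$.

The group $G/K$ contains a rotation $gK$ of order at least $r/2$. Let $e$ be the order of the automorphism of $N$ induced by $g$. An element of $\GL_d(p)$ has order less than $p^d$, so $e<|N|$. The group $H=N\langle g^e\rangle$ centralises $N$, and so $H\cap K=N$. An element of $H$ that fixes a vertex induces the trivial rotation, so it lies in $N$ and is the identity. Thus $H$ is semiregular, of order at least $|N|r/(2e)\geq r/2$. Therefore $\sigma(G)^2\geq|N|r/2=n/2$.

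\medskip
\noindent\textbf{Case 3.} The group $G$ is arc-transitive and has trivial soluble radical.
\smallskip

\noindent Let $M=T_1\times\cdots\times T_k$ be a minimal normal subgroup of $G$, with the $T_i$ isomorphic nonabelian simple groups, and write $T=T_1$. Since $G_v$ is primitive on $\Gamma(v)$ and $\Gamma/M$ is not cubic, the three neighbours of $v$ lie in a single $M$-orbit. So $M$ has at most two orbits and $|G:M|\leq2|G_v|\leq96$. Hence $k\leq96$ and $n\leq2|T|^{96}$. It now suffices to find, when $|T|$ is large, a semiregular subgroup of $T$ whose order is at least a fixed positive power of $|T|$. We assume in particular that $|T|>32!$ and that $T$ is not sporadic.

We claim that \emph{if $x\in T\setminus\{1\}$ fixes a vertex, then $T$ is generated by at most four $\Aut(T)$-conjugates of $x$}. By connectivity, $x$ fixes some vertex $u$ and acts nontrivially on $\Gamma(u)$. As $G_u$ is transitive on $\Gamma(u)$, there are two $G_u$-conjugates of $x$ generating a group that is transitive on $\Gamma(u)$. By vertex-transitivity, two further $G$-conjugates of $x$ do the same at a neighbour of $u$. These four elements generate a subgroup $L$ of $M$ which, by connectivity, is transitive on the $3n/2$ edges. Hence
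\[
|M:L|\leq\frac{48n}{3n/2}=32.
\]
The core of $L$ in $M$ has index at most $32!<|T|$, so $L=M$. Each of the four generators lies in one of the factors $T_i$, and those lying in $T$ are conjugate to $x$ under the normaliser of $T$ in $G$. Projecting onto $T$ proves the claim.

If $T$ is of Lie type of small rank, then Lemma~\ref{lem:small} provides the required subgroup. If $T=\Alt(d)$, take $H=\Alt(\lfloor(d-1)/4\rfloor)$. Any four conjugates of an element of $H$ under $\Aut(T)=\Sym(d)$ have a common fixed point, so they do not generate $T$. By the claim $H$ is semiregular, and $\log|H|\sim\frac14\log|T|$.

Finally, let $T$ be classical of dimension $d\geq17$, with field parameter $q$, and let $j=\lfloor(d-1)/8\rfloor$. The corresponding quasisimple matrix group has a subgroup $\SL_j(q)$ that fixes pointwise a subspace of codimension at most $2j$. In the linear case it acts on a $j$-dimensional direct summand, and in the other cases on a dual pair of totally singular $j$-spaces. It contains no nontrivial scalar, so it is isomorphic to its image $H$ in $T$.

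Every automorphism of $T$ is induced by a semilinear map, possibly composed, in the linear case, with the inverse-transpose map~\cite[Chapter~2]{KL}. These operations preserve the dimension of the fixed space of a matrix. As $8j<d$, any four $\Aut(T)$-conjugates of an element of $H$ have preimages with a common nonzero fixed vector, so they do not generate $T$. By the claim, $H$ is semiregular. Since $j\geq\max\{2,d/16\}$ and $|T|\leq q^{d^2}$, we have $|H|\geq q^{j(j-1)/2}\geq|T|^{1/1024}$.

\medskip
\noindent\textbf{Case 4.} The group $G$ is not arc-transitive and has trivial soluble radical.
\smallskip

\noindent The socle of $G$ is a direct product $T_1\times\cdots\times T_k$ of nonabelian simple groups, and $G$ acts faithfully on it by conjugation. Hence $n\leq|G|\leq k!\prod_i|\Aut(T_i)|$. Let $2^{y_i}$ be the largest order of a subgroup of odd order of $T_i$, and let $Y=\sum y_i$. Then $G$ has a subgroup of odd order $2^Y$, which is semiregular because $G_v$ is a $2$-group. In particular, $k\leq Y\leq\log\sigma(G)\leq\log n$. With $C_1=C_0+c^2$, Proposition~\ref{prop:simple} gives
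\begin{align*}
c^2\log n&\leq\sum_i\bigl(y_i^2+C_0\,y_i\log y_i\bigr)+c^2k\log k\\
&\leq Y^2+C_1Y\log Y\leq(Y+C_1\log Y)^2.
\end{align*}
Therefore $\log\sigma(G)\geq Y\geq c\sqrt{\log n}-C_1\log\log n$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The function $\Phi(n)/(\log n)^C$ is eventually increasing, so by Theorem~\ref{thm:lower} it is a lower bound for $f(n)$ when $n$ is large. For the upper bound, let $m\geq12$ be the least even integer with $2m-1\geq\sqrt{\log n}$. By Theorem~\ref{thm:upper}, the graph $\Gamma_m$ has order at least $n$ and
\[
f(n)\leq\sigma(\Aut(\Gamma_m))\leq12\cdot2^{2cm}=O(\Phi(n)).
\]
If $n$ is the order of $\Gamma_m$ with $m+1$ a power of $3$, then $\log f(n)\leq c\sqrt{\log n}-\varepsilon\log\log n+\log12$. So the error term is not $o(\log\log n)$. Both upper bounds come from full automorphism groups, which proves the last assertion.
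\end{proof}

\end{document}
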